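\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\XQ}{\mathcal X_{\mathbb Q}}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

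\title[Pathwise criteria for max-stable processes]{Sharp pathwise criteria for ergodicity and mixing of stationary max-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dombry and Kabluchko proved that a stationary max-stable process on $\bbZ^d$ or $\bbR^d$ is ergodic iff the Ces\`aro means of its spectral function $Y$ have lower limit $0$ a.s. They asked whether mixing can also be read off the paths of $Y$. We show that it cannot: no almost sure property of one, or of finitely many, spectral functions characterizes mixing. We then find the weakest pathwise condition that implies mixing. We also show that a condition which implies mixing and is inherited by smaller functions already implies the mixed moving maximum property. For ergodicity, we replace the lower limit by a true limit. Given a continuous increasing $\psi$ with $\psi(0)=0$, a.s.\ convergence to $0$ of the Ces\`aro means of $\psi(Y)$ characterizes ergodicity if and only if $\int_1^\infty\psi(u)u^{-2}\dd u<\infty$.
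\end{abstract}

\keywords{max-stable process, spectral function, ergodicity, mixing, cone decomposition, ratio ergodic theorem}
\subjclass[2020]{Primary: 60G70; Secondary: 60G10, 60G60, 37A25, 37A40}
\maketitle

\section{Statement of main results}

\subsection{Introduction}
Let $\cX$ be $\bbZ^d$ or $\bbR^d$, and let $(\eta(x))_{x\in\cX}$ be a stationary, stochastically continuous max-stable process with $1$--Fr\'echet margins. By de Haan~\cite{dH84}, it has the same law as
\begin{equation}\label{eq:deHaan}
\bigvee_{i\geq1}U_iY_i(x),\quad x\in\cX,
\end{equation}
where
\begin{itemize}
\item[-] $U_1>U_2>\ldots$ form a Poisson process on $(0,\infty)$ with intensity $u^{-2}\dd u$,
\item[-] the \emph{spectral functions} $Y_1,Y_2,\ldots$ are independent of each other and of the $U_i$, and are copies of a non-negative, measurable, $L^1$-continuous process $Y$ with $0<\bbE[Y(0)]<\infty$.
\end{itemize}
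We call any such $Y$ for which~\eqref{eq:deHaan} is stationary a \emph{spectral process}.

Ergodicity and mixing of $\eta$ were described through bivariate distributions by Stoev~\cite{S08} and by Kabluchko and Schlather~\cite{KS10}. The link with non-singular flows was worked out in~\cite{K09,WS10,WRS13}. Dombry and Kabluchko~\cite{DK17} turned these results into conditions on the behaviour of $Y$ at infinity. Later work has developed the calculus of spectral processes and tail measures~\cite{H18,DHS18} and has moved to other index sets; see~\cite{HN26} and, for infinitely divisible processes,~\cite{AR26}.

Two problems are left by~\cite{DK17}, and to our knowledge neither has been settled since. First, the pathwise criterion for ergodicity involves only a lower limit. Second, the criterion for mixing is not pathwise at all, and Section~5.4 of~\cite{DK17} asks whether the mixing/non-mixing decomposition has a pathwise description. One candidate, $\liminf_{x\to\infty}Y(x)=0$, is ruled out there. We solve both problems, in every dimension and in discrete as well as continuous time. Local boundedness of the sample paths is never assumed.

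\subsection{Ergodic properties and paths of the spectral functions}\label{subsec:results}
Let $\lambda$ be the counting or the Lebesgue measure on $\cX$, let $|\cdot|$ be the maximum norm, and put
\[
B_r=\{x\in\cX;\ |x|\leq r\},\qquad \av f_r=\frac1{\lambda(B_r)}\int_{B_r}f\,\dd\lambda,\qquad T_xf=f(\cdot+x).
\]
We write $\cF_0$ for the set of non-negative, non-zero elements of $L^1_{\rm loc}(\cX,\lambda)$, which is a Polish space. On continuous functions, its Borel $\sigma$-algebra is the one generated by the evaluations. Zero paths can be discarded from~\eqref{eq:deHaan} by conditioning and rescaling, so we always regard $Y$ as a random element of $\cF_0$. A \emph{cone} is a subset of $\cF_0$ closed under multiplication by positive constants. Set
\[
\cF_N=\Big\{f\in\cF_0;\ \liminf_{r\to\infty}\av f_r=0\Big\},\qquad
\cF_D=\Big\{f\in\cF_0;\ \int_\cX f\,\dd\lambda<\infty\Big\},
\]
and $\chi(h)=\bbE[Y(0)\wedge Y(h)]$. The cones $\cF_N$ and $\cF_D$ select the spectral functions that make up the null and the dissipative component of $\eta$. We shall use the following facts, contained in Theorems~1--3 of~\cite{DK17} and the comments after them.
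\begin{itemize}
\item[(E)] $\eta$ is ergodic $\iff$ $\av\chi_r\to0$ as $r\to\infty$ $\iff$ $Y\in\cF_N$ a.s.
\item[(M)] $\eta$ is mixing $\iff$ $\chi(h)\to0$ $\iff$ $Y(h)\to0$ in probability, as $h\to\infty$.
\item[(D)] $\eta$ is a mixed moving maximum process $\iff$ $Y\in\cF_D$ a.s.
\end{itemize}

We begin with ergodicity.

\begin{theorem}\label{theo:erg}
Let $\psi:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing, with $\psi(0)=0$ and $\psi(u)>0$ for $u>0$.
\begin{itemize}
\item[(i)] Suppose that $\int_1^\infty\psi(u)u^{-2}\dd u<\infty$. Then, for every spectral process $Y$,
\[
L_\psi(Y)=\lim_{r\to\infty}\frac1{\lambda(B_r)}\int_{B_r}\psi(Y(x))\lambda(\dd x)
\]
exists and is finite a.s., and $\{L_\psi(Y)=0\}=\{Y\in\cF_N\}$ modulo null sets. In particular, $\eta$ is ergodic if and only if $L_\psi(Y)=0$ a.s.
\item[(ii)] Suppose that $\int_1^\infty\psi(u)u^{-2}\dd u=\infty$. Then there is a mixing stationary max-stable process with continuous sample paths such that each of its spectral processes satisfies $\limsup_{r\to\infty}\av{\psi(Y)}_r=\infty$ a.s.
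\end{itemize}
\end{theorem}

Part (i) covers $\psi(u)=u^p$ for $0<p<1$. With $\psi(u)=u\wedge1$, it says that a spectral function belongs to the null component exactly when all its level sets $\{Y>\delta\}$, $\delta>0$, have density zero. With $\psi(u)=u$, part (ii) shows that the lower limit in (E) is not a limit in general, even under mixing. For this $\psi$, for $\cX=\bbZ$ and without the mixing requirement, such divergence goes back to Chacon's example of a positive $L^1$-isometry with divergent averages~\cite{C64}. Related results on the growth of the iterates of $L^1$-contractions are in~\cite{AM85,M89}.

Our second theorem answers the question of Dombry and Kabluchko in the negative.

\begin{theorem}\label{theo:no}
There is a mixing stationary max-stable process $\eta$ with continuous sample paths whose spectral functions $Y_1,Y_2,\ldots$ have the following property. Let $\cC_n\subset\cF_0^n$, $n\geq1$, be any Borel sets such that $(Y_1,\ldots,Y_n)\in\cC_n$ a.s.\ for all $n$. Then there is a stationary max-stable process $\eta'$ with continuous sample paths and spectral functions $Y_1',Y_2',\ldots$ such that
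\begin{itemize}
\item[(a)] $(Y'_1,\ldots,Y'_n)\in\cC_n$ a.s.\ for all $n$;
\item[(b)] $\limsup_{h\to\infty}\chi'(h)=\chi'(0)=1$, where $\chi'(h)=\bbE[Y_1'(0)\wedge Y_1'(h)]$.
\end{itemize}
In particular, there is no Borel set $\cC\subset\cF_0$ such that mixing is equivalent to $Y\in\cC$ a.s.
\end{theorem}

The function $\chi$ is additive under maxima of independent processes. Hence (b) implies that $\eta'$ has no non-zero mixing component, and the mixing/non-mixing decomposition of~\cite{DK17} is not given by any Borel cone. The restriction to finitely many spectral functions is necessary, because the whole sequence determines the law of $Y$. Blackwell~\cite{B80} showed that limits in probability of general random sequences cannot be identified by a Borel function of the path. Stationarity can remove an obstruction of this kind: by~\cite[Theorem~1]{DK17}, the condition ``$\av Y_r\to0$ in probability'' is equivalent to a pathwise one. Theorem~\ref{theo:no} shows that for mixing it does not.

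It remains to see how far pathwise conditions can go. Say that a Borel set $\cC\subset\cF_0$ \emph{forces mixing} if every spectral process that lies in $\cC$ a.s.\ generates a mixing process. Let $w_\eps(x)=\ee^{-\eps|x|}$, and let $\cE$ be the set of $f\in\cF_0$ with $\int w_\eps f\,\dd\lambda<\infty$ for all $\eps>0$. Since $\bbE[Y(x)]$ is constant, $Y\in\cE$ a.s. For $f\in\cE$ and $h\in\cX$ define
\begin{equation}\label{eq:rho}
\rho_f(h)=\limsup_{\eps\downarrow0}\frac{\int_\cX w_\eps(x)\,\big(f(x)\wedge f(x+h)\big)\lambda(\dd x)}{\int_\cX w_\eps(x)f(x)\lambda(\dd x)}.
\end{equation}
With $\XQ=\cX\cap\mathbb Q^d$, put
\[
\cF_M=\big\{f\in\cE;\ \rho_f(h)\to0\text{ as }h\to\infty\text{ in }\XQ\big\}.
\]

\begin{theorem}\label{theo:best}
The set $\cF_M$ is a shift-invariant Borel cone, and the following hold.
\begin{itemize}
\item[(i)] $\cF_M$ forces mixing.
\item[(ii)] If a Borel set $\cC$ forces mixing and a spectral process $Y$ lies in $\cC$ a.s., then $Y\in\cF_M$ a.s.
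\item[(iii)] Suppose that $\bbP[Y\in\cC]\in\{0,1\}$ for every shift-invariant Borel cone $\cC$. Then $\eta$ is mixing if and only if $Y\in\cF_M$ a.s.
\end{itemize}
\end{theorem}

Thus $Y\in\cF_M$ is the weakest pathwise sufficient condition for mixing. The assumption of (iii) holds when $\eta$ is generated by an ergodic non-singular flow, because a shift-invariant cone defines an invariant set of the flow. For this class, the question from~\cite{DK17} has a positive answer.

The criteria (E) and (D) say that $Y$ is small. More precisely, $\cF_N$ and $\cF_D$ are \emph{solid}: with $f$ they contain every $g\in\cF_0$ such that $g\leq f$. Our last result shows that (D) is the weakest condition of this kind that implies mixing.

\begin{theorem}\label{theo:solid}
Let $\cC$ be a solid, shift-invariant Borel cone that forces mixing. Then $\bbP[Y\in\cC\setminus\cF_D]=0$ for every spectral process $Y$. In particular, $Y\in\cC$ a.s.\ implies that $\eta$ is a mixed moving maximum process.
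\end{theorem}

Section~\ref{sec:prelim} collects facts on exponent measures and sets up the construction behind all our examples. Theorem~\ref{theo:erg} is proved in Section~\ref{sec:PN}, Theorem~\ref{theo:solid} in Section~\ref{sec:CD}, and Theorems~\ref{theo:no} and~\ref{theo:best} in Section~\ref{sec:mixing}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Exponent measures and cones}
Let $q(x)=q(0)\ee^{-|x|}$ be normalized to be a probability density on $\cX$, and let
\[
N(f)=\int_\cX qf\,\dd\lambda .
\]
Then $N>0$ on $\cF_0$ and $N(T_xf)\leq\ee^{|x|}N(f)$. By stationarity, $\bbE[Y(x)\wedge Y(x+h)]$ does not depend on $x$, so that
\begin{equation}\label{eq:chiN}
\chi(h)=\bbE[N(Y\wedge T_hY)],\qquad \chi(0)=\bbE[N(Y)].
\end{equation}
A functional $H$ is \emph{homogeneous} if $H(uf)=uH(f)$ for all $u>0$. As a substitute for evaluation at $0$, we use the homogeneous Borel functional $\ell(f)=\limsup_{n\to\infty}\av f_{1/n}$, redefined as $0$ when this is infinite. By Lebesgue's differentiation theorem, $\ell(T_xf)=f(x)$ for $\lambda$-a.e.\ $x$.

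For a probability measure $P$ on $\cF_0$, define the \emph{exponent measure}
\[
\nu(A)=\int_0^\infty P\{f;\ uf\in A\}\,u^{-2}\dd u .
\]
A Borel cone is $\nu$-null if and only if it is $P$-null. Moreover, $\nu\{H>1\}=\int H\,\dd P$ for every homogeneous Borel $H\geq0$. Let $\cA$ be the countable family of functionals
\[
H(f)=\max_{1\leq j\leq n}a_j\int_{A_j\cap\cX}f\,\dd\lambda,
\]
where the $a_j$ are positive rationals and the $A_j$ are bounded boxes with rational vertices. The next lemma is a version of the known shift identity for spectral processes; see~\cite{H18,DHS18}. We prove it because our paths need not be regular.

\begin{lemma}\label{lem:inv}
For a probability measure $P$ on $\cF_0$ with $\int N\,\dd P<\infty$, the following are equivalent:
\begin{itemize}
\item[(a)] $P$ is the law of a spectral process $Y$;
\item[(b)] $\int H\circ T_x\,\dd P=\int H\,\dd P$ for all $H\in\cA$ and $x\in\XQ$;
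\item[(c)] $\nu$ is invariant under all $T_x$, $x\in\cX$.
\end{itemize}
In this case $\nu$ is $\sigma$-finite, it depends only on the law of $\eta$, and
\begin{equation}\label{eq:shift}
\bbE[H(T_xY)]=\bbE[H(Y)]
\end{equation}
for all $x\in\cX$ and all homogeneous Borel $H\geq0$.
\end{lemma}

\begin{proof}
The countably many sets $\{a\int_{A\cap\cX}f\,\dd\lambda>1\}$, with $a$ and $A$ as above, have finite $\nu$-measure and cover $\cF_0$. They separate points and hence generate the Borel $\sigma$-algebra. Their finite unions are the sets $\{H>1\}$, $H\in\cA$. By inclusion--exclusion and the $\pi$--$\lambda$ theorem, the numbers $\int H\,\dd P$, $H\in\cA$, therefore determine $\nu$.

\vspace*{2mm}\noindent\textit{Proof of (a) $\Rightarrow$ (b).}
The law of $(\eta(x_j))_{j\leq n}$ determines $\bbE[\max_ja_jY(x_j)]$ for all $a_j\geq0$. By the finite-dimensional form of the argument just given, it determines the mean of every non-negative homogeneous Borel function of $(Y(x_j))_{j\leq n}$. By $L^1$-continuity, integrals of $Y$ over boxes are $L^1$-limits of Riemann sums. Hence the law of $\eta$ determines $\bbE[H(Y)]$ for $H\in\cA$, and so it determines $\nu$. Since $T_xY$ generates a process with the same law as $\eta$, (b) follows.

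\vspace*{2mm}\noindent\textit{Proof of (b) $\Rightarrow$ (c).}
For $H\in\cA$, the function $x\mapsto H(T_xf)$ is continuous and bounded by $C_H\ee^{|x|}N(f)$. By dominated convergence, (b) extends to all $x\in\cX$. So $P$ and $P\circ T_x^{-1}$ have the same exponent measure.

\vspace*{2mm}\noindent\textit{Proof of (c) $\Rightarrow$ (a).}
On $(\cF_0,P)$ put $Y(x)=\ell(T_xf)$. This is a measurable process with law $P$. The relation $\nu\{H>1\}=\int H\,\dd P$ gives~\eqref{eq:shift}. Consequently, $\bbE[\max_ja_jY(x_j+x)]$ does not depend on $x$, which is the stationarity of~\eqref{eq:deHaan}. Integrating~\eqref{eq:shift} against $q$, we get $\bbE[Y(x)]=\bbE[N(Y)]\in(0,\infty)$ and
\[
\bbE|Y(x+h)-Y(x)|=\bbE[N(|T_hY-Y|)].
\]
The right-hand side tends to $0$ as $h\to0$, by the continuity of translations in $L^1(q\,\dd\lambda)$ and dominated convergence.
\end{proof}

By (c), conditioning the law of a spectral process on a shift-invariant Borel cone of positive probability gives again the law of a spectral process.

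\subsection{A block construction}\label{subsec:block}
Our examples are spectral versions of non-singular rank-one systems; see~\cite{DS} for these systems. The random shift and normalization in~\eqref{eq:Yblock} below are a standard device for producing spectral processes; compare~\cite{DHS18}.

Let $Q=[0,1)^d\cap\cX$. The data are a bounded probability density $\varphi$ on $\cX$ vanishing outside $Q$, integers $1=R_0<R_1<\ldots$, and finitely supported probability vectors $g_1,g_2,\ldots$ on $\bbZ^d$. With $M_k=5R_{k-1}$, we require that
\begin{equation}\label{eq:sep}
|a|\leq R_k-R_{k-1}\quad\text{and}\quad|a-a'|\geq M_k
\end{equation}
for every $a\in\supp g_k$ and every $a'\in\supp g_k\setminus\{a\}$.

Take independent $X_k$ with laws $g_k$. Let $\gamma_m$ be the law of $\sigma_m=X_1+\ldots+X_m$, and let
\[
G_m=\sum_{n\in\bbZ^d}\gamma_m(n)\varphi(\cdot-n),\qquad G_0=\varphi .
\]
This is a probability density vanishing outside $B_{R_m}$. By~\eqref{eq:sep}, $\sigma_m$ determines $X_1,\ldots,X_m$, so $\gamma_m(\sigma_m)=\prod_{k\leq m}g_k(X_k)$. Also, $\gamma_{m+1}(n+\sigma_{m+1})\geq\gamma_m(n+\sigma_m)g_{m+1}(X_{m+1})$. Hence
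\[
W_m(n)=\frac{\gamma_m(n+\sigma_m)}{\gamma_m(\sigma_m)}
\]
increases with $m$ to a limit $W(n)$. Clearly $W(0)=1$ and $\bbE[W_m(n)]\leq1$. Therefore
\begin{equation}\label{eq:F}
F_m:=\frac{T_{\sigma_m}G_m}{\gamma_m(\sigma_m)}\ \uparrow\ F:=\sum_{n\in\bbZ^d}W(n)\varphi(\cdot-n),
\end{equation}
and $0<N(F)<\infty$ a.s. Finally, let $\xi$ and $\tau$ have densities $\varphi$ and $q$, independently of each other and of the $X_k$. Put
\begin{equation}\label{eq:Yblock}
Y=\frac{T_\zeta F}{N(T_\zeta F)},\qquad\zeta=\xi-\tau .
\end{equation}
The function $\chi$ of this process is governed by the overlaps
\[
o_k(n)=\sum_{a\in\bbZ^d}g_k(a)\wedge g_k(a+n),\quad n\in\bbZ^d.
\]

\begin{proposition}\label{prop:block}
The process~\eqref{eq:Yblock} is a spectral process with $\chi(0)=1$. Moreover:
\begin{itemize}
\item[(i)] $Y(x)\leq C\ee^{|x|}$, where $C$ depends only on $\varphi$. If $\varphi$ is continuous, then $Y$ and $\eta$ have continuous sample paths.
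\item[(ii)] $\chi(n)\geq o_k(n)$ for all $n\in\bbZ^d$ and $k\geq1$.
\item[(iii)] Suppose that $\supp g_m\subset M_m\bbZ^d$ for all $m$. Let $M_k/2<|h|\leq M_{k+1}/2$, and choose $n\in M_k\bbZ^d$ with $|h-n|\leq M_k/2$. Then $n\neq0$ and $\chi(h)\leq o_k(n)$.
\item[(iv)] $\bbP[Y\in\cC]\in\{0,1\}$ for every shift-invariant Borel cone $\cC$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Y^{(m)}=T_\zeta F_m/N(T_\zeta F_m)$, so that $Y^{(m)}\to Y$ pointwise a.s. If $\varphi(x-y)>0$, then $N(\varphi(\cdot-y))\geq q(0)\ee^{-|x|-2}$. Thus every non-negative combination $f$ of translates of $\varphi$ satisfies $f(x)\leq C\ee^{|x|}N(f)$, with $C=\ee^2\sup\varphi/q(0)$. This bounds both $Y^{(m)}$ and $Y$. If $\varphi$ is continuous, so is $Y$. The partial maxima in~\eqref{eq:deHaan} then converge locally uniformly, because $U_i\to0$. This proves (i).

The variable $Z=\sigma_m+\zeta$ has density $z\mapsto N(T_zG_m)$, and $Y^{(m)}=T_ZG_m/N(T_ZG_m)$. So, for a continuous homogeneous function $H$ of finitely many coordinates, bounded convergence gives
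\[
\bbE[H(Y)]=\lim_{m\to\infty}\bbE[H(Y^{(m)})]=\lim_{m\to\infty}\int_\cX H(T_zG_m)\lambda(\dd z).
\]
The right-hand side is unchanged when $H$ is replaced by $H\circ T_x$, which proves stationarity. The formula also gives $\bbE[Y(x)]=1$ and $\bbE|Y(x+h)-Y(x)|\leq\int|T_h\varphi-\varphi|\,\dd\lambda$. Hence $Y$ is a spectral process. Finally, it gives
\[
\chi(h)=\lim_{m\to\infty}\chi_m(h),\quad\text{where }\chi_m(h)=\int_\cX G_m\wedge T_hG_m\,\dd\lambda .
\]

\vspace*{2mm}\noindent\textit{Proof of (ii).}
For $m\geq k$ we can write $G_m=\sum_ag_k(a)K(\cdot-a)$ with a probability density $K$. Then $T_nG_m=\sum_ag_k(a+n)K(\cdot-a)$, and so $\chi_m(n)\geq o_k(n)$.

\vspace*{2mm}\noindent\textit{Proof of (iii).}
Let $m\geq1$ and $n'\in M_m\bbZ^d$ with $|h-n'|\leq M_m/2$. We have $G_m=\sum_ag_m(a)G_{m-1}(\cdot-a)$. If $G_{m-1}(z-a)$ and $G_{m-1}(z+h-a')$ are both positive for some $a,a'\in M_m\bbZ^d$, then $|h-(a'-a)|\leq2R_{m-1}<M_m/2$. This forces $a'=a+n'$. Hence
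\[
\chi_m(h)\leq\sum_a\int_\cX\big(g_m(a)G_{m-1}(z)\big)\wedge\big(g_m(a+n')G_{m-1}(z+h-n')\big)\lambda(\dd z).
\]
The right-hand side is at most $o_m(n')$, and it equals $\chi_{m-1}(h)$ when $n'=0$. Taking $n'=0$ for $m>k$ and $n'=n$ for $m=k$ gives $\chi(h)\leq o_k(n)$. That $n\neq0$ follows from $|h|>M_k/2$.

\vspace*{2mm}\noindent\textit{Proof of (iv).}
We have $\{Y\in\cC\}=\{F\in\cC\}$. By~\eqref{eq:F}, changing finitely many $X_k$ changes $F$ only by a shift and a positive factor. Kolmogorov's zero--one law applies.
\end{proof}

\section{Positive/null decomposition}\label{sec:PN}

\subsection{Characterization by almost sure limits}
We apply the ergodic theorem to $\nu$, which is invariant, rather than to a non-singular flow. This amounts to passing to the Maharam extension, as E.~Roy~\cite{R12} did for sum-stable processes. We use Wiener's ergodic theorem in the following form; see~\cite[Section~6.2]{K85}. For a measurable, measure-preserving action of $\cX$ on a $\sigma$-finite measure space, the averages of an integrable function over $B_r$ converge a.e.\ to a finite limit as $r\to\infty$.

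\begin{proof}[Proof of Theorem~\ref{theo:erg}(i)]
\textit{Existence of the limit.}
Let $\alpha\geq0$ be a Borel function on $[0,\infty)$ with $\alpha(0)=0$ and $I(\alpha):=\int_0^\infty\alpha(u)u^{-2}\dd u<\infty$. Integrating~\eqref{eq:shift} against $q$ gives $\bbE[\ell(Y)]=\chi(0)$, and so
\[
\int\alpha(\ell(f))\nu(\dd f)=\chi(0)I(\alpha)<\infty .
\]
By Wiener's theorem, $L_\alpha(f)=\lim_r\av{\alpha(f)}_r$ exists for $\nu$-a.e.\ $f$. By Fatou's lemma, $\int L_\alpha\,\dd\nu\leq\chi(0)I(\alpha)$.

Put $\psi_n(v)=\psi(v\wedge n)$ and $\alpha_n=\psi-\psi_n$. The function $\psi_n$ is the uniform limit, as $m\to\infty$, of the functions $(\psi_n-1/m)_+$, for which $I$ is finite. Hence $L_{\psi_n}$ exists $\nu$-a.e. The functions $\alpha_n$ decrease with $n$ and $I(\alpha_n)\to0$, so $L_{\alpha_n}\downarrow0$ $\nu$-a.e. By the definition of $\nu$ and Fubini's theorem, almost surely all these statements hold at $f=uY$ for Lebesgue-a.e.\ $u>0$. Call such $u$ good.

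We have to pass to $u=1$. As $u\to1$, $\sup_{v\geq0}|\psi_n(uv)-\psi_n(v)|\to0$. Letting $u\to1$ through good values, we see that $L_{\psi_n}(Y)$ exists. Since $\alpha_n$ is non-decreasing, any fixed good $u>1$ gives
\[
\limsup_{r\to\infty}\av{\alpha_n(Y)}_r\leq L_{\alpha_n}(uY)\underset{n\to\infty}\longrightarrow0 .
\]
As $\psi=\psi_n+\alpha_n$, the limit $L_\psi(Y)$ exists and is finite.

\vspace*{2mm}\noindent\textit{Proof of the inclusion $\{Y\in\cF_N\}\subset\{L_\psi(Y)=0\}$.}
By monotonicity, $\psi(v)/v\leq\int_v^\infty\psi(u)u^{-2}\dd u$. So for each $\delta>0$ there is $C_\delta$ with $\psi(v)\leq\delta+C_\delta v$ for all $v\geq0$. Hence $L_\psi(Y)\leq\delta+C_\delta\liminf_r\av Y_r$, which gives the inclusion.

\vspace*{2mm}\noindent\textit{Proof of the inclusion $\{L_\psi(Y)=0\}\subset\{Y\in\cF_N\}$.}
The set $\cZ=\{f\in\cF_0;\ \av{f\wedge1}_r\to0\}$ is a shift-invariant Borel cone. Since $v\wedge1\leq\delta+\psi(v)/\psi(\delta)$ for all $\delta>0$, the relation $L_\psi(Y)=0$ implies $Y\in\cZ$. Suppose that $\bbP[Y\in\cZ]>0$, and let $Y'$ be a spectral process having the law of $Y$ conditioned on $\cZ$. By dominated convergence, its function $\chi'$ satisfies
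\[
\av{\chi'}_r=\bbE\big[\av{Y'\wedge Y'(0)}_r\big]\to0 .
\]
By (E), $Y'\in\cF_N$ a.s. This proves the inclusion, and the criterion for ergodicity follows from (E).
\end{proof}

\begin{remark}
For sample continuous $\eta$, it is shown in~\cite{DK18} that the cells $\{x;\ U_iY_i(x)=\eta(x)\}$ with $Y_i\in\cF_N$ have \emph{lower} density zero. In fact they have density zero. Such a cell is contained in $\{U_iY_i>\delta\}\cup\{\eta\leq\delta\}$. The first set has density zero by Theorem~\ref{theo:erg}(i). By the ergodic theorem, the second has a density whose mean is $\bbP[\eta(0)\leq\delta]$, and this density decreases to $0$ a.s.\ as $\delta\downarrow0$.
\end{remark}

\subsection{Necessity of the integral condition}
We need blocks with a peak that is very high as seen from every other point of the block, but carries little mass. To obtain mixing, we thin the blocks at random.

\begin{lemma}\label{lem:weights}
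Let $\psi$ be as in Theorem~\ref{theo:erg}(ii), let $M\geq1$ and $0<\delta<1$. There is a finitely supported probability vector $g$ on $\bbZ^d$ such that
\begin{itemize}
\item[(a)] $0<g(0)\leq\delta$;
\item[(b)] $\psi(\delta g(0)/g(n))\geq M|n|^d$ for all $n\in\supp g$;
\item[(c)] $\sum_ng(n)\wedge g(n+h)\leq\delta$ for all $h\in\bbZ^d\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\psi$ is unbounded, so we can define
\[
a(n)=\min\{u\geq1;\ \psi(\delta u)\geq M|n|^d\}.
\]
This is a non-decreasing function of $|n|$, with $a(0)=1$. For $t\geq0$ there are at least $t^d$ lattice points with $|n|\leq t$. Therefore
\[
\sum_n\frac1{a(n)}=\int_1^\infty\#\{n;\ a(n)\leq u\}\frac{\dd u}{u^2}\geq\frac1M\int_1^\infty\psi(\delta u)\frac{\dd u}{u^2}=\infty .
\]
Put $b(n)=\ind_{\{|n|\leq R\}}/a(n)$ and $\Sigma=\sum_nb(n)$, so that $\Sigma\to\infty$ as $R\to\infty$. For $h\neq0$ let $b_h(n)=b(n)\wedge b(n+h)$. One of the points $n$, $n+h$ has norm at least $|h|/2$, and $b(n')(2|n'|+1)^d\leq\Sigma$ for every $n'$. It follows that
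\begin{equation}\label{eq:bh}
b_h(n)\leq1\wedge(\Sigma|h|^{-d}),\qquad\sum_nb_h(n)\leq\Sigma .
\end{equation}

Let $\beta_n$, $n\in\bbZ^d$, be independent Bernoulli variables with mean $p=\delta/8$, and put
\[
S=\sum_nb(n)\beta_n,\qquad V_h=\sum_nb_h(n)\beta_n\beta_{n+h}.
\]
Since $S$ has mean $p\Sigma$ and variance at most $\Sigma$, we have $\bbP[S<p\Sigma/2]\to0$ as $R\to\infty$. Further, $\bbE[V_h]\leq p^2\Sigma$, and changing $\beta_n$ changes $V_h$ by at most $c_n=b_h(n)+b_h(n-h)$. By~\eqref{eq:bh}, $\sum_nc_n^2\leq4\Sigma\,(1\wedge(\Sigma|h|^{-d}))$. The bounded differences inequality~\cite{McD89}, $\bbP[V_h-\bbE V_h\geq t]\leq\exp(-2t^2/\sum_nc_n^2)$, now yields
\[
\sum_{h\neq0}\bbP[V_h>2p^2\Sigma]\leq\sum_{h\neq0}\exp\Big(-\frac{p^4}2\big(\Sigma\vee|h|^d\big)\Big)\underset{R\to\infty}\longrightarrow0 .
\]
So for large $R$ there is a realization with $S\geq p\Sigma/2$ and $V_h\leq2p^2\Sigma$ for all $h\neq0$. Reset $\beta_0$ to $1$. This does not decrease $S$, and it increases each $V_h$ by at most $2$. With the new values, let $g(n)=b(n)\beta_n/S$. Then $g(0)/g(n)=a(n)$ on the support, which is (b). Moreover, $g(0)\leq2/(p\Sigma)$, and the sum in (c) is at most $4p+4/(p\Sigma)$. Both bounds are below $\delta$ for large $R$.
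\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:erg}(ii)]
We use the block construction with a continuous $\varphi$. Given $R_{k-1}$, take $g$ from Lemma~\ref{lem:weights} with $\delta=2^{-k}$ and $M=kM_k^d$. Define $g_k$ on $M_k\bbZ^d$ by $g_k(M_kn)=g(n)$, and choose $R_k$ so large that~\eqref{eq:sep} holds. By Proposition~\ref{prop:block}(iii), $\chi(h)\leq2^{-k}$ for $M_k/2<|h|\leq M_{k+1}/2$. Thus $\eta$ is mixing.

By the Borel--Cantelli lemma, a.s.\ $X_k\neq0$ for all large $k$, and then $|X_k|\geq M_k\to\infty$. Furthermore,
\begin{equation}\label{eq:peak}
W(-X_k)\geq W_k(-X_k)\geq\frac{g_k(0)}{g_k(X_k)},\quad\text{so}\quad\psi\big(2^{-k}W(-X_k)\big)\geq k|X_k|^d .
\end{equation}
The set $E=\{\varphi\geq1/2\}\subset Q$ has positive measure. Let $u>0$. For all large $k$, the set $E-\zeta-X_k$ lies in $B_{2|X_k|}$, and on this set
\[
uY\geq\frac{u\,W(-X_k)}{2N(T_\zeta F)}\geq2^{-k}W(-X_k).
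\]
Since $\lambda(B_{2|X_k|})\leq5^d|X_k|^d$, we obtain $\av{\psi(uY)}_{2|X_k|}\geq5^{-d}\lambda(E)k$. Hence $Y$ lies a.s.\ in the Borel cone
\[
\Big\{f\in\cF_0;\ \limsup_{r\to\infty}\av{\psi(uf)}_r=\infty\text{ for all }u>0\Big\}.
\]
The complement of this cone is $\nu$-null. By Lemma~\ref{lem:inv}, it is then null for every spectral process of $\eta$.
\end{proof}

\section{Conservative/dissipative decomposition}\label{sec:CD}

\subsection{Recurrence of the exponent measure}
Put $J(f)=\int_Qf\,\dd\lambda$. The next lemma is a form of the known fact that the Maharam extension of a conservative action is conservative; see~\cite{RS06}. Its proof uses the location of the maximum, as does that of~\cite[Proposition~10]{DK17}.

\begin{lemma}\label{lem:rec}
Let $\nu$ be the exponent measure of a spectral process, and let $A\subset\cF_0\setminus\cF_D$ be a Borel set with $\nu(A)>0$. Then $\nu(A\cap T_n^{-1}A)>0$ for infinitely many $n\in\bbZ^d$.
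\end{lemma}

\begin{proof}
Suppose that there are only $k<\infty$ such $n$. By the invariance of $\nu$, we have $\sum_n\ind_A(T_nf)\leq k$ for $\nu$-a.e.\ $f$. Hence, for every $\delta>0$,
\[
\int_A\sum_n\ind_{\{J(T_nf)>\delta\}}\nu(\dd f)=\int_{\{J>\delta\}}\sum_n\ind_A(T_{-n}f)\nu(\dd f)\leq k\,\nu\{J>\delta\}<\infty .
\]
So $J(T_nf)\to0$ as $n\to\infty$, for $\nu$-a.e.\ $f\in A$. Let $D_m$ be the cone of those $f\in\cF_0$ for which $J(T_nf)\to0$ and $m$ is the lexicographically first maximizer of $n\mapsto J(T_nf)$. These cones are disjoint and cover $A$ up to a null set. By~\eqref{eq:shift},
\[
\bbE\Big[\ind_{D_m}(Y)\int_\cX Y\dd\lambda\Big]=\sum_n\bbE[\ind_{D_m}(Y)J(T_nY)]=\sum_n\bbE[\ind_{D_{m-n}}(Y)J(Y)]\leq\chi(0).
\]
Thus each $D_m\setminus\cF_D$ is null, contradicting $\nu(A)>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:solid}}
Suppose that $\bbP[Y\in\cC\setminus\cF_D]>0$ for some spectral process $Y$. We shall construct a non-mixing process whose spectral functions are dominated by elements of $\cC$. It is modelled on the example of Hajian and Kakutani~\cite{HK70}, and we find it by the familiar iteration of recurrence along finite sums.

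\vspace*{2mm}\noindent\textit{Step 1: nested compact sets.}
The cone $\cC\setminus\cF_D$ is shift-invariant. By~\eqref{eq:shift}, $\bbE[J(Y)\ind_{\cC\setminus\cF_D}(Y)]>0$, since otherwise $\int Y\dd\lambda$ would vanish on this cone. Hence $(\cC\setminus\cF_D)\cap\{J>2\}$ has positive finite $\nu$-measure. Choose a compact subset $K_0$ of it with $\nu(K_0)>0$.

Suppose that we have constructed $n_1,\ldots,n_{k-1}\in\bbZ^d$ and a compact set $K_{k-1}\subset K_0$ of positive measure. Let $I_{k-1}$ be the set of all subset sums of $n_1,\ldots,n_{k-1}$, with $I_0=\{0\}$, and let $R_{k-1}=1+\sum_{j<k}|n_j|$. The seminorm
\[
p_k(f)=\sum_{s\in I_{k-1}}\int_Q|T_sf|\,\dd\lambda
\]
is continuous on $L^1_{\rm loc}$. So $K_{k-1}$ is a finite union of compact sets of $p_k$-diameter at most $2^{-k}$. One of them, say $K'$, has positive measure. By Lemma~\ref{lem:rec}, there is $n_k$ with $|n_k|\geq5R_{k-1}$ such that the compact set $K_k=K'\cap T_{n_k}^{-1}K'$ has positive measure.

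By induction, $T_sK_k\subset K_0$ for all $s\in I_k$. Fix $f\in\bigcap_kK_k$ and let $I=\bigcup_kI_k$. Then
\begin{equation}\label{eq:IP}
T_sf\in K_0\ \text{ for all }s\in I,\qquad p_k(T_{n_k}f-f)\leq2^{-k}\ \text{ for all }k .
\end{equation}

\vspace*{2mm}\noindent\textit{Step 2: a common minorant.}
By telescoping, for every $s\in I$,
\[
T_sf\geq f-\sum_{k\geq1}\sum_{s'\in I_{k-1}}|T_{s'+n_k}f-T_{s'}f| .
\]
By~\eqref{eq:IP}, the function $\varphi_0=\ind_Q\inf_{s\in I}T_sf$ therefore has integral at least $J(f)-1>1$. Let $c=\int(\varphi_0\wedge1)\,\dd\lambda>0$ and $\varphi=(\varphi_0\wedge1)/c$. The sets $Q+s$, $s\in I$, are disjoint, so
\begin{equation}\label{eq:minor}
c\sum_{s\in I}\varphi(\cdot-s)\leq f .
\end{equation}

\vspace*{2mm}\noindent\textit{Step 3: the non-mixing process.}
Apply the block construction to this $\varphi$, with $g_k$ uniform on $\{0,n_k\}$, and call the resulting spectral process $Y'$. Here $\gamma_m$ is uniform on $I_m$. So~\eqref{eq:F} and~\eqref{eq:minor} give
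\[
cF_m\leq cF_{m'}\leq T_{\sigma_{m'}}f\quad\text{for }m\leq m' .
\]
By~\eqref{eq:IP} and compactness, for each realization the sequence $(T_{\sigma_{m'}}f)_{m'}$ has a limit point $f^*\in K_0\subset\cC$. Inequalities pass to limits in $L^1_{\rm loc}$, so $cF\leq f^*$. As $\cC$ is a solid shift-invariant cone, $Y'\in\cC$ a.s. But Proposition~\ref{prop:block}(ii) gives $\chi'(n_k)\geq1/2$ for all $k$. By (M), $\cC$ does not force mixing. This contradiction proves the first assertion, and the second follows from (D).\qed

\section{Mixing}\label{sec:mixing}

\subsection{Proof of Theorem~\ref{theo:no}}
The idea is that mixing need not pass to the components of a mixture, because different components can fail to mix at different times. The classical instance is the map $(x,y)\mapsto(x,y+x)$ of the torus, whose correlations decay on functions with mean zero in $y$ although all its ergodic components are rotations. Choosing the parameters of a rank-one construction at random is an idea of Ornstein~\cite{O72}.

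\vspace*{2mm}\noindent\textit{Step 1: a family of processes.}
Let $\Lambda_k=\lceil\log(k+2)\rceil$ and $\Theta=\prod_{k\geq1}\{1,\ldots,\Lambda_k\}$. Define $R_0=1$, $M_k=5R_{k-1}$ and $R_k=R_{k-1}+k(k+1)^{\Lambda_k}M_k$. With $e_1$ the first unit vector, put
\[
h_{k,l}=(k+1)^lM_ke_1,\quad1\leq l\leq\Lambda_k .
\]
Fix a continuous $\varphi$. For $\theta\in\Theta$, let $Y^\theta$ be the process~\eqref{eq:Yblock} in which $g_k$ is uniform on $\{ih_{k,\theta_k};\ i=0,\ldots,k\}$. Denote its law by $P_\theta$, its function $\chi$ by $\chi_\theta$, and its overlaps by $o_k^\theta$. We can take $X_k=i_kh_{k,\theta_k}$ with uniform variables $i_k$ that do not depend on $\theta$, so $P_\theta$ is a measurable kernel.

For a probability measure $\kappa$ on $\Theta$, let $Y^\kappa$ be obtained by first drawing $\theta$ from $\kappa$. This is a spectral process with
\[
\chi_\kappa=\int\chi_\theta\,\kappa(\dd\theta),\qquad\chi_\kappa(0)=1 .
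\]
The bound in Proposition~\ref{prop:block}(i) is uniform in $\theta$. Hence the associated max-stable process $\eta^\kappa$ has continuous sample paths.

\vspace*{2mm}\noindent\textit{Step 2: the uniform mixture is mixing.}
Let $\pi$ be the product of the uniform laws on the factors of $\Theta$, and let $\eta=\eta^\pi$. Let $h$, $k$ and $n\neq0$ be as in Proposition~\ref{prop:block}(iii); note that $k$ and $n$ do not depend on $\theta$. The overlap $o_k^\theta(n)$ vanishes unless $n=ih_{k,\theta_k}$ with $1\leq|i|\leq k$. In that case
\[
(k+1)^{\theta_k}\leq|n|/M_k<(k+1)^{\theta_k+1},
\]
which can hold for only one value of $\theta_k$. Thus $\chi_\pi(h)\leq1/\Lambda_k$. Since $\Lambda_k\to\infty$, the process $\eta$ is mixing.

\vspace*{2mm}\noindent\textit{Step 3: freezing coordinates.}
Define a random probability measure $\kappa=\bigotimes_k\kappa_k$ on $\Theta$, with independent factors, as follows. With probability $p_k=1/(k+1)$, the factor $\kappa_k$ is the Dirac mass at a uniformly chosen point $l_k\in\{1,\ldots,\Lambda_k\}$. Otherwise it is the uniform law. Since $\sum_kp_k=\infty$, the first alternative a.s.\ occurs infinitely often. When it occurs, Proposition~\ref{prop:block}(ii) gives $\chi_\kappa(h_{k,l_k})\geq k/(k+1)$. Therefore
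\begin{equation}\label{eq:rigid}
\limsup_{h\to\infty}\chi_\kappa(h)=1\quad\text{for almost every }\kappa .
\end{equation}

Fix $n\geq1$. We claim that the averaged measure $\bbE[\kappa^{\otimes n}]$ on $\Theta^n$ is absolutely continuous with respect to $\pi^{\otimes n}$. This is an instance of Kakutani's theorem on product measures, and we check it directly. Both measures are products over $k$ of measures on $\{1,\ldots,\Lambda_k\}^n$. The $k$-th factor of $\pi^{\otimes n}$ is uniform, and with respect to it the $k$-th factor of $\bbE[\kappa^{\otimes n}]$ has density
\[
1+p_k\big(\Lambda_k^{n-1}\ind_{\Delta}-1\big),
\]
where $\Delta$ is the set of constant $n$-tuples. The second moment of this density is $1+p_k^2(\Lambda_k^{n-1}-1)$. Since $\sum_kp_k^2\Lambda_k^{n-1}<\infty$, the partial products of the densities form a martingale that is bounded in $L^2(\pi^{\otimes n})$. Its limit is a density of $\bbE[\kappa^{\otimes n}]$, which proves the claim.

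\vspace*{2mm}\noindent\textit{Step 4: conclusion.}
Let $\cC_n$ be as in the theorem. By Fubini's theorem, the Borel set
\[
E_n=\big\{(\theta^1,\ldots,\theta^n)\in\Theta^n;\ (P_{\theta^1}\otimes\cdots\otimes P_{\theta^n})(\cC_n)=1\big\}
\]
has $\pi^{\otimes n}$-measure $1$. By Step~3, $\bbE[\kappa^{\otimes n}(E_n)]=1$. Hence we can fix a realization of $\kappa$ that satisfies~\eqref{eq:rigid} and has $\kappa^{\otimes n}(E_n)=1$ for all $n$. The process $\eta'=\eta^\kappa$ has properties (a) and (b). By (M) it is not mixing, and the last assertion follows.\qed

\subsection{A ratio ergodic theorem}
To prove Theorem~\ref{theo:best}, we must identify $\rho_Y$. Hochman~\cite{Ho10} proved a ratio ergodic theorem along balls for free non-singular actions of $\bbZ^d$ and $\bbR^d$. We need only the version with exponential weights. It is much easier, because the weights are almost shift-invariant, and we prove it without assuming freeness or ergodicity. The use of the Besicovitch lemma for the maximal inequality is taken from~\cite{B83,Ho10}.

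Let $Y$ be a spectral process, scaled so that $\bbE[N(Y)]=1$. Let $\cK$ be the $\sigma$-algebra of Borel cones in $\cE$, with the probability measure $P^*(A)=\bbE[N(Y)\ind_A(Y)]$. Let $\cI\subset\cK$ consist of the cones $A$ such that, for each $x$, $\ind_A(T_xY)=\ind_A(Y)$ a.s. Let $\mathcal H$ be the space of real homogeneous Borel functionals on $\cE$ with $\|H\|=\bbE|H(Y)|<\infty$. The map $H\mapsto H/N$ identifies $\mathcal H$ with $L^1(\cK,P^*)$. By~\eqref{eq:shift}, each map $H\mapsto H\circ T_x$ is an isometry, and the integrals
\[
A_\eps H(f)=\int_\cX w_\eps(x)H(T_xf)\lambda(\dd x),\quad\eps>0,
\]
converge absolutely for a.e.\ $f$.

\begin{proposition}\label{prop:ratio}
For every $H\in\mathcal H$,
\[
\lim_{\eps\downarrow0}\frac{A_\eps H}{A_\eps N}=E^*[H/N\mid\cI]\quad P^*\text{-a.s.}
\]
\end{proposition}

\begin{proof}
\textit{A maximal inequality.}
Fix $t>0$. Let $E_R$ be the cone of those $f$ for which
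\[
\int_{B_r}|H(T_xf)|\lambda(\dd x)>t\int_{B_r}N(T_xf)\lambda(\dd x)
\]
for some rational $r\in(0,R]$. Fix $f$ and $L>0$. Each $y\in B_L$ with $T_yf\in E_R$ is the centre of a cube, contained in $B_{L+R}$, over which the same inequality holds. By the Besicovitch covering lemma, countably many of these cubes cover all such $y$, with multiplicity at most a constant $C_d$. Hence
\[
\int_{B_L}(N\ind_{E_R})(T_yf)\lambda(\dd y)\leq\frac{C_d}t\int_{B_{L+R}}|H(T_xf)|\lambda(\dd x).
\]
Put $f=Y$, take expectations using~\eqref{eq:shift}, divide by $\lambda(B_L)$ and let $L\to\infty$. This gives $P^*(E_R)\leq C_d\|H\|/t$. Outside $\bigcup_RE_R$, the defining inequality fails for all rational $r$, and so for all $r>0$ by right continuity. Since $w_\eps=\int_0^\infty\eps\ee^{-\eps r}\ind_{B_r}\dd r$, we conclude that
\[
P^*\Big\{\sup_{\eps>0}\frac{A_\eps|H|}{A_\eps N}>t\Big\}\leq\frac{C_d\|H\|}t .
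\]
Conditional expectation is an $L^1$-contraction. Therefore the functionals $H$ for which the proposition holds form a closed subspace $\mathcal H_0$ of $\mathcal H$.

\vspace*{2mm}\noindent\textit{Two families in $\mathcal H_0$.}
If $b$ is bounded and $\cI$-measurable, then $A_\eps(bN)=bA_\eps N$ a.s.\ by Fubini's theorem. So $bN\in\mathcal H_0$. Next, let $H=G-G\circ T_y$, where $G\in\mathcal H$ and $|G|\leq CN$. From $|w_\eps(x-y)-w_\eps(x)|\leq(\ee^{\eps|y|}-1)w_\eps(x)$ we get
\[
|A_\eps H|\leq C(\ee^{\eps|y|}-1)A_\eps N .
\]
Also, $\bbE[\ind_A(Y)H(Y)]=0$ for $A\in\cI$, by~\eqref{eq:shift}. So both sides of the asserted identity vanish, and $H\in\mathcal H_0$.

\vspace*{2mm}\noindent\textit{Density.}
A continuous linear functional on $\mathcal H$ has the form $H\mapsto\bbE[b(Y)H(Y)]$, with $b$ bounded and $\cK$-measurable. Suppose that it vanishes on $\mathcal H_0$. The second family and~\eqref{eq:shift} give $\bbE[(b-b\circ T_{-y})(Y)\,G(Y)]=0$. With $G=(b-b\circ T_{-y})N$, this shows that $b\circ T_{-y}=b$ a.s.\ for every $y$. Thus $b$ is $\cI$-measurable, and the first family gives $\bbE[b(Y)^2N(Y)]=0$. By the Hahn--Banach theorem, $\mathcal H_0=\mathcal H$.
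\end{proof}

\subsection{Proof of Theorem~\ref{theo:best}}
The ratio in~\eqref{eq:rho} is continuous in $\eps$, so $f\mapsto\rho_f(h)\in[0,1]$ is Borel. Since $\ee^{-\eps|y|}\leq w_\eps(\cdot-y)/w_\eps\leq\ee^{\eps|y|}$, we have $\rho_{uT_yf}=\rho_f$ for all $u>0$ and $y\in\cX$. Hence $\cF_M$ is a shift-invariant Borel cone.

Let $H_h(f)=N(f\wedge T_hf)$. Then
\[
A_\eps H_h(f)=\int_\cX(w_\eps*q)\,(f\wedge T_hf)\,\dd\lambda,\qquad A_\eps N(f)=\int_\cX(w_\eps*q)\,f\,\dd\lambda .
\]
The quotient $(w_\eps*q)/w_\eps$ lies between $\int\ee^{-\eps|y|}q(y)\lambda(\dd y)$ and $\int\ee^{\eps|y|}q(y)\lambda(\dd y)$, so it tends to $1$ uniformly as $\eps\downarrow0$. By Proposition~\ref{prop:ratio}, the upper limit in~\eqref{eq:rho} is a.s.\ a limit and equals $E^*[H_h/N\mid\cI]$. Consequently, for every shift-invariant Borel cone $A$,
\begin{equation}\label{eq:key}
\bbE[\ind_A(Y)N(Y\wedge T_hY)]=\bbE[\ind_A(Y)N(Y)\rho_Y(h)] .
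\end{equation}
This identity does not depend on the scaling of $Y$. In particular, by~\eqref{eq:chiN},
\begin{equation}\label{eq:chirho}
\chi(h)=\bbE[N(Y)\rho_Y(h)] .
\end{equation}

\vspace*{2mm}\noindent\textit{Proof of (i).}
If $Y\in\cF_M$ a.s., then~\eqref{eq:chirho} and dominated convergence give $\chi(h)\to0$ as $h\to\infty$ in $\XQ$. As $\chi$ is continuous, $\eta$ is mixing by (M).

\vspace*{2mm}\noindent\textit{Proof of (ii).}
Let $\Psi(f)=(\rho_f(h))_{h\in\XQ}\in[0,1]^{\XQ}$. Let $(P_t)$ be a regular conditional distribution of $Y$ given $\Psi(Y)=t$. For every Borel set $D\subset[0,1]^{\XQ}$, the set $A=\Psi^{-1}(D)$ is a shift-invariant Borel cone. Apply~\eqref{eq:shift} to $H\ind_A$ with $H\in\cA$, and apply~\eqref{eq:key} to $A$. Since $D$ is arbitrary, and $\cA$ and $\XQ$ are countable, the following hold simultaneously for almost every $t$:
\begin{itemize}
\item[-] $P_t(\cC)=1$ and $\int N\,\dd P_t<\infty$;
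\item[-] $\int H\circ T_x\,\dd P_t=\int H\,\dd P_t$ for all $H\in\cA$ and $x\in\XQ$;
\item[-] $\int H_h\,\dd P_t=t(h)\int N\,\dd P_t$ for all $h\in\XQ$.
\end{itemize}
By Lemma~\ref{lem:inv}, such a $P_t$ is the law of a spectral process. By~\eqref{eq:chiN}, its function $\chi_t$ satisfies $\chi_t(h)=t(h)\chi_t(0)$ on $\XQ$. Since $\cC$ forces mixing, (M) gives $t(h)\to0$ as $h\to\infty$. This holds for almost every value $t$ of $\Psi(Y)$, which means that $Y\in\cF_M$ a.s.

\vspace*{2mm}\noindent\textit{Proof of (iii).}
Under the zero--one assumption, each $\rho_Y(h)$ is a.s.\ constant. By~\eqref{eq:chirho}, almost surely $\rho_Y(h)=\chi(h)/\chi(0)$ for all $h\in\XQ$. Now apply (M).\qed

\begin{remark}
Both of the implications
\[
Y\in\cF_D\text{ a.s.}\quad\Longrightarrow\quad Y\in\cF_M\text{ a.s.}\quad\Longrightarrow\quad\eta\text{ is mixing}
\]
are strict. The first holds because $\rho_f(h)=\int f\wedge T_hf\,\dd\lambda/\int f\,\dd\lambda$ for $f\in\cF_D$. The process built for Theorem~\ref{theo:erg}(ii) lies in $\cF_M$ a.s., by Proposition~\ref{prop:block}(iv) and Theorem~\ref{theo:best}(iii), but by~\eqref{eq:peak} it is a.s.\ not integrable. For the mixing process of Theorem~\ref{theo:no} we even have $\bbP[Y\in\cF_M]=0$, because every $Y^\theta$ generates a non-mixing process and obeys the zero--one law.
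\end{remark}

\subsection{An open question}
The process in Theorem~\ref{theo:no} is built as a mixture, and the phenomenon may be absent from the usual parametric models. Consider a Brown--Resnick process, for which $Y(x)=\exp(Z(x)-\frac12\operatorname{Var}Z(x))$ with $Z$ a centred Gaussian process with stationary increments. We do not know whether mixing implies $Y\in\cF_M$ a.s.\ throughout this class.

\end{document}
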